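\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\cal A}}
\newcommand{\LL}{{\cal L}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\one}{{\bf 1}}
\newcommand{\half}{{\textstyle\frac12}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\eop}{\hfill\rule{3mm}{3mm}\bigskip}
\newcommand{\pt}[1]{\bigskip\noindent{\bf #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Manifolds which carry moment stable stochastic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Summary.}
Let $p=1$, or let $p>1$ be a non-integer, and let $k$ be the integer part of $p$. We show that a complete Riemannian manifold carrying a strongly $k$-complete, strongly $p^{th}$-moment stable SDE is $k$-connected and satisfies a finiteness condition at infinity. No ellipticity, symmetry or recurrence is assumed. These two conditions are also sufficient in dimensions at least $k+4$, and for $k=1$ in every dimension but four: they give a stable h-Brownian system for each complete metric. For integers $p\ge2$ we show by example that $\pi_p(M)$ need not vanish, in contrast with the compact case.

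\medskip
\noindent{\bf Running Title:} Manifolds with Moment Stable Flows.

\section{Introduction}

Xue-Mei Li \cite[Theorem 4.1]{Li1} proved that a complete Riemannian manifold is simply connected if it carries a strongly 1-complete h-Brownian system such that $\int_0^\infty\sup_{x\in K}\E|T_xF_t|\,dt<\infty$ for compact $K$ and $d(P_tf)=\E\,df(TF_t)$ for test functions $f$. We remove the assumptions on the generator and on $dP_t$, treat higher moments, and strengthen the conclusion to the point where it has a converse.

\pt{A.}
Let $M$ be a connected smooth manifold without boundary, of dimension $n\ge2$, with a complete Riemannian metric. We study equations
\begin{equation}\label{sde}
dx_t=\sum_i X^i(x_t)\circ dB^i_t+A(x_t)\,dt
\end{equation}
given by finitely many smooth vector fields, which may be degenerate. We always use the maximal partial flow $F_t$, with explosion times $\xi(x)$; see \cite[Theorem 2.1]{Li2}. It maps the open set $\{\xi>t\}$ diffeomorphically onto an open set, and it is continuous in $t$ for the local $C^1$ topology. If $K$ is compact and $\xi^K=\inf_K\xi$ is finite, then $F_t(K)$ does not stay bounded as $t\uparrow\xi^K$.

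As in \cite{Li2}, the SDE is {\it strongly $k$-complete} if $\xi^K=\infty$ a.s.\ whenever $K$ is the image of a smooth singular $k$-simplex, and {\it strongly complete} if this holds for all compact $K$. It is a {\it Brownian system} if its generator $\A$ is $\half\Delta$. Every metric has one, for instance the gradient system of an isometric embedding. Adding $\nabla h$ to the drift gives an {\it h-Brownian system}.

\pt{B.}
Throughout, $p\ge1$ and $k=\lfloor p\rfloor$. We call (\ref{sde}) {\it strongly $p^{th}$-moment stable} if for each compact $K$ there are $C,c>0$ with $\sup_{x\in K}\E|T_xF_t|^p\le Ce^{-ct}$ for all $t\ge0$. This is the notion of \cite{Li1}, with local boundedness of the moments included. Our obstructions need only the weaker condition that
\[
\Gamma(x)=\int_0^\infty(1+t)^{2p-2}\,\E|T_xF_t|^p\,dt\quad\hbox{is locally bounded on }M.\tag{$S_p$}
\]
Li's integral condition implies $(S_1)$. Also $(S_p)$ implies $(S_q)$ for $1\le q\le p$, by the inequality $y^q\le1+y^p$ for $y=(1+t)^2|T_xF_t|$.

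Recall that $M$ is {\it $k$-connected} if $\pi_i(M)=0$ for $i\le k$. A {\it domain} will mean a nonempty compact $n$-dimensional submanifold with smooth boundary. We call $M$ {\it $k$-tame} if for every domain $W$ there is a compact set $W'$ such that every map
\[
(D^i,S^{i-1})\to(M\setminus{\rm int}\,W,\ \partial W),\qquad 1\le i\le k,
\]
is homotopic, as a map of pairs, to a map into $W'$. Compact manifolds are $k$-tame. If $M$ is 1-tame, the components of $M\setminus W$ have finitely generated fundamental groups, which is the condition introduced by Tucker \cite{Tu}.

\pt{C. Main results:}

\begin{theorem}\label{main}
Suppose that $p=1$ or that $p$ is not an integer. Consider the following statements.
\begin{enumerate}
\item[(a)] For some complete metric, $M$ carries a strongly $k$-complete SDE satisfying $(S_p)$.
\item[(b)] $M$ is $k$-connected and $k$-tame.
\item[(c)] There is a proper Morse function $M\to[0,\infty)$ with exactly one critical point of index at most $k$.
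\item[(d)] For every complete metric and every Brownian system for it, there is a smooth $h$ such that the resulting h-Brownian system is strongly complete and strongly $p^{th}$-moment stable.
\end{enumerate}
Then $(c)\Rightarrow(d)\Rightarrow(a)\Rightarrow(b)$. All four are equivalent if $k\le n-4$, and also if $k=1$ and $n\ne4$.
\end{theorem}

The case $p=1$ of $(a)\Rightarrow(b)$ contains Li's theorem. (The proof of this implication uses only a $C^1$ partial flow. It therefore covers the less regular coefficients of \cite{Li1}, if simplices are taken to be $C^1$.) Tameness is a further restriction: the Whitehead manifold, and uncountably many contractible manifolds in each dimension $n\ge5$, fail (a) for every $p$. We also obtain:

\medskip
\noindent{\bf Corollary \ref{closed} }
A closed manifold of dimension $n\neq4$ carries a strongly $p^{th}$-moment stable SDE if and only if it is $\lfloor p\rfloor$-connected.

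\medskip
\noindent{\bf Corollary \ref{Rn} }
For $p>n-1$, a noncompact manifold carries a strongly complete, strongly $p^{th}$-moment stable SDE for some complete metric if and only if it is diffeomorphic to $\R^n$.

\medskip
The restriction on $p$ in Theorem \ref{main} cannot be removed:

\medskip
\noindent{\bf Proposition \ref{critical} }
For each integer $k\ge2$, the manifold $\R\times S^k$ has a complete metric and a strongly complete SDE which is strongly $k^{th}$-moment stable.

\medskip
Outside Corollary \ref{Rn} we do not obtain a characterization for $n=4$, nor for noncompact $M$ when $p\ge2$ is an integer or when $n\ge5$ and $k\in\{n-3,n-2\}$. For closed 4-manifolds and $k=1$, the implication $(b)\Rightarrow(c)$ is the well known open problem of removing 1-handles; see \cite{Ma}.

\pt{D.}
For compact $M$, Elworthy and Rosenberg \cite[Corollary 2B1]{ER} proved that strong $k^{th}$-moment stability implies $k$-connectedness. This is the ``only if'' part of Corollary \ref{closed}; White \cite{Wh} has a deterministic analogue for the $p$-energy of maps. For noncompact $M$, Li \cite{Li2} showed that strong $k$-completeness and strong $k^{th}$-moment stability make bounded closed $k$-forms exact. Antoniouk and Maksymenko \cite{AM} derive contractibility from conditions similar in form to those of \cite{Li1}, with recurrence assumed. Their estimate of diameters needs the supremum over $x$ inside the expectation, a much stronger hypothesis which excludes the spheres. Criteria for contraction of a given diffusion are studied in the recent papers \cite{Mo,Wu}. We know of no earlier converse to the vanishing theorems, and of no earlier obstruction at infinity.

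Condition (c) is geometric $k$-connectivity in the sense of Wall \cite{Wa}, studied for open manifolds by Funar and Gadgil \cite{FG}. Our proof of $(b)\Rightarrow(c)$ is an application of the methods of Wall and Siebenmann \cite{Si}.

\section{Recurrence and the vanishing of homotopy groups}

In this section and the next, $p=1$ or $p$ is not an integer, and (\ref{sde}) is strongly $k$-complete and satisfies $(S_p)$.

\pt{A.}
Given a compact set $K$ and $\eta>0$, put
\begin{equation}\label{tau}
\tau=1\wedge\inf\Big\{t:\ \sup_{x\in K}d(F_t(x),x)\ge\eta\Big\}.
\end{equation}
Then $0<\tau<\xi^K$ a.s. Set $\tau_0=0$. Given $\tau_j$, let $F_{\tau_j,t}$, $t\ge\tau_j$, be the partial flow started at time $\tau_j$, and let $\tau_{j+1}-\tau_j$ be the time (\ref{tau}) for this flow. By the strong Markov property $F_{\tau_j,\tau_j+\cdot}$ is a copy of $F$ independent of the past. If $\nu(T)$ is the number of $j\ge1$ with $\tau_j\le T$, Wald's identity gives
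\begin{equation}\label{wald}
\E\nu(T)\le(T+1)/\E\tau .
\end{equation}

\begin{proposition}\label{tight}
For each $o\in M$, \ $\displaystyle\sup_{T\ge1}\frac1T\int_0^T\E\,d(o,F_t(o))\,dt<\infty$.
\end{proposition}

\pf Let $\eta$ be less than the injectivity radius at $o$, and let $K$ be the closed ball of radius $\eta$ about $o$. Let $\gamma_j$ be the minimal geodesic from $o$ to $F_{\tau_{j-1},\tau_j}(o)$. For $t\ge\tau_j$ the curve $F_{\tau_j,t}\circ\gamma_j$ joins $F_{\tau_j,t}(o)$ to $F_{\tau_{j-1},t}(o)$. Hence
\[
d(o,F_t(o))\le\eta+\sum_{j=1}^{\nu(t)}{\rm length}(F_{\tau_j,t}\circ\gamma_j).
\]
Given the past at time $\tau_j$, the integral of the $j^{th}$ term over $[\tau_j,\infty)$ has expectation at most $\eta\sup_{x\in K}\int_0^\infty\E|T_xF_t|\,dt$, which is finite by $(S_1)$. Now use (\ref{wald}). \eop

By the Krylov--Bogolyubov argument there is thus an invariant probability measure. This takes the place of the finite volume result \cite[Proposition 3.1]{Li1}, whose proof uses the symmetry of the generator.

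\pt{B.}
Let $Q$ be a disc, a sphere, or a finite connected union of cubes or simplices, all of one dimension $i$ with $1\le i\le k$. Since $p>i$ or $p=i=1$, Morrey's inequality on each cell gives
\begin{equation}\label{morrey}
\max_Q\phi-\min_Q\phi\le C_Q\Big(\int_Q|d\phi|^p\Big)^{1/p}
\end{equation}
for Lipschitz $\phi$. The constant depends only on $p$ and on the number and shapes of the cells. We can now argue as in \cite{Li1}.

\begin{lemma}\label{ball}
Let $\sigma:Q\to M$ be continuous, and smooth on each cell. For some $t$, with positive probability $F_t(\sigma(Q))$ lies in the interior of a smoothly embedded closed ball.
\end{lemma}

\pf Take $o\in\sigma(Q)$ and put $D_t=\max_Qd(F_t(o),F_t\circ\sigma)$. By (\ref{morrey}) and $(S_p)$, $\E\int_0^\infty D_t^p\,dt<\infty$. Choose $t$ uniformly in $[0,T]$, independently of the noise. By Proposition \ref{tight} there is a compact set, the same for all $T\ge1$, which contains $F_t(o)$ with probability at least $\half$. Let $a>0$ be a lower bound for the injectivity radius on this set. The probability that $D_t\ge a/2$ is $O(1/T)$, and the lemma follows on taking $T$ large. \eop

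\begin{theorem}\label{conn}
$M$ is $k$-connected.
\end{theorem}

\pf A smooth map $\sigma:S^i\to M$ with $i\le k$ is a.s.\ homotopic to $F_t\circ\sigma$, by strong $k$-completeness. Apply Lemma \ref{ball}. \eop

\begin{corollary}\label{Rn}
Let $M$ be noncompact and let $p>n-1$ be any real number. Then $M$ carries a strongly complete, strongly $p^{th}$-moment stable SDE for some complete metric if and only if it is diffeomorphic to $\R^n$.
\end{corollary}

\pf On $\R^n$ take $dx_t=dB_t-x_tdt$. Conversely, we may assume $(S_p)$ with $n-1<p<n$. Let $W$ be a finite connected union of $n$-simplices of a smooth triangulation. By Lemma \ref{ball}, some realization of some $F_t$ maps the $(n-1)$-skeleton of $W$ into a ball $D$. For each $n$-simplex $\sigma$ of $W$, the set $M\setminus D$ is connected, unbounded, and misses the boundary of the compact set $F_t(\sigma)$. So $F_t(W)\subset D$. By isotopy extension $F_t$ agrees on $W$ with a diffeomorphism of $M$. Thus every compact set lies in a ball, and $M$ is diffeomorphic to $\R^n$ by the Brown--Stallings theorem \cite{Mi1}. \eop

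\section{Tameness at infinity}

\begin{theorem}\label{tame}
$M$ is $k$-tame.
\end{theorem}

The flow contracts a disc, but it may drag the disc through $W$ in doing so. We shall stop the flow near $W$ and project whatever arrives there to the $k$-skeleton of a fine lattice. This replaces an uncontrolled part of the disc by a complex of bounded size. The projection is switched off across a thin shell whose position is random, so that the switching costs little on average.

\pt{A.}
We use a smooth version of the Federer--Fleming projection \cite{FF}.

\begin{lemma}\label{proj}
Let $N>k$, and let $Z$ be the set of points of $\R^N$ with at least $k+1$ coordinates in $\Z+\half$. There is a smooth map $\Pi:\R^N\setminus Z\to\R^N$, commuting with integer translations, which sends each closed unit lattice cube (less $Z$) into its own $k$-skeleton and satisfies $\int_{[0,1]^N}|D\Pi|^p<\infty$.
\end{lemma}

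\pf For each set $I$ of $k+1$ indices put $c_I(y)=(\sum_{i\in I}\cos^2\pi y_i)^{1/2}$. Let $\epsilon(y)=(4N\sum_Ic_I(y)^{-1})^{-1}$. This is smooth off $Z$ and has bounded gradient. With $d_i={\rm dist}(y_i,\Z+\half)$ we have $\epsilon<\max_{i\in I}d_i\le\half$ for every $I$. So $d_i\le\epsilon$ for at most $k$ indices. Define
\[
\Pi(y)_i=\int[\,y_i+\epsilon(y)s\,]\,\omega(s)\,ds,
\]
where $[\,\cdot\,]$ is the nearest integer and $\omega$ is a smooth probability density supported in $(-1,1)$. If $y_i\in[l,l+1]$ with $l\in\Z$, then $\Pi(y)_i\in[l,l+1]$, and $\Pi(y)_i$ is an integer when $d_i>\epsilon$. Finally $|D\Pi|\le C/\epsilon\le C'\sum_Ic_I^{-1}$, which is locally in $L^p$ because $p<k+1$. \eop

\pt{B.}
We may suppose $M$ noncompact. Fix a domain $W$ and a point $o\in W$. Take a smooth proper function $\varrho$, bounded below, with $\varrho\le0$ on $W$, and write $M_a=\{\varrho\le a\}$. Let $K$ be a closed metric ball about $o$, of radius $R_K$, whose interior contains $M_{10}$.

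Embed $M$ as a closed submanifold of some $\R^N$, $N>k$, and let $\pr$ be a smooth retraction of a neighbourhood onto $M$. Choose $\eta_0>0$ so that
\begin{equation}\label{small}
\pr(y)\hbox{ is defined and }|\varrho(\pr(y))-\varrho(x)|<1\quad\hbox{if }x\in K,\ |y-x|\le\eta_0 .
\end{equation}
Define the times $\tau_j$ using this $K$, with $\eta$ so small that $|F_t(x)-x|\le\eta_0$ for $x\in K$ and $t\le\tau$. Then also
\begin{equation}\label{noentry}
F_t(x)\notin M_8\quad\hbox{if }x\notin K,\ t\le\tau,\ t<\xi(x).
\end{equation}
Indeed, for $y\in M_8$ the set of $t\in[0,\tau]$ with $y\in F_t(K)$ is closed and contains $0$. It is open because $y\notin F_t(\partial K)$. So $M_8\subset F_t(K)$, and (\ref{noentry}) follows from injectivity.

Let $0<\delta\le\min(1,\eta_0/\sqrt N)$. Let $(z_j,b_j)$, $j\ge1$, be uniform on $[0,1]^N\times[6,7]$, independent of each other and of the noise. Take a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and put
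\begin{gather*}
q_j(x)=\delta\,\Pi(x/\delta+z_j)-\delta z_j,\qquad\lambda_j(x)=\chi\big((\varrho(x)-b_j)/\delta\big),\\
r_j(x)=\pr\big(x+\lambda_j(x)(q_j(x)-x)\big).
\end{gather*}
Let $L_j$ be the union of the $k$-faces of those closed cubes of the lattice $\delta(\Z^N-z_j)$ which meet $K$. It is connected. The map $r_j$ sends $M_{b_j}$ into $\pr(L_j)$, and it is the identity outside $M_{b_j+\delta}$. It sends the shell $\Sigma_j=M_{b_j+\delta}\setminus M_{b_j}$ into $K$. Since $|q_j(x)-x|\le\sqrt N\delta$, we have $|T_xr_j|\le C(1+|D\Pi(x/\delta+z_j)|)$ on $\Sigma_j$. As $b_j$ and $z_j$ are independent, Lemma \ref{proj} gives
\begin{equation}\label{shell}
\E\,|T_xr_j|^p\one_{x\in\Sigma_j}\le C_1\delta\,\one_{x\in K},
\end{equation}
where $C_1$ does not depend on $\delta$ or $x$.

For $j\le m$ and $\tau_m\le t<\tau_{m+1}$ set
\[
\Psi_{j,t}=F_{\tau_m,t}\circ r_m\circ F_{\tau_{m-1},\tau_m}\circ\dots\circ r_{j+1}\circ F_{\tau_j,\tau_{j+1}},
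\]
with $\Psi_{m,t}=F_{\tau_m,t}$. Each factor is a.s.\ defined and smooth along any smooth simplex of dimension at most $k$ determined by the earlier randomness. For the flow this is strong $k$-completeness. For $r_j$ it holds because $Z$ has codimension $k+1$, so that almost every translate of $\delta Z$ misses the simplex. Let ${\cal G}_j$ be generated by the noise up to $\tau_j$ and by $(z_l,b_l)$, $l\le j$. Then $\Psi_{j,\tau_j+\cdot}$ is a copy of $\Psi_{0,\cdot}$ independent of ${\cal G}_j$.

Say that a trajectory $t\mapsto\Psi_{j,t}(x)$ is {\it captured} at $\tau_l$, $l>j$, if it lies in $M_{b_l}$ just before $r_l$ is applied. It is {\it free} until its first capture.

\begin{lemma}\label{energy}
Put $w(t)=(1+t)^{2p-2}$. If $\delta$ is small enough, then for all $x\in M$
\[
\E\int_0^\infty w(t)\,|T_x\Psi_{0,t}|^p\,\one_{\{{\rm free\ at\ }t\}}\,dt\le2\Gamma(x).
\]
\end{lemma}

\pf Let $c_0=\E\int_0^\tau\inf|T_yF_t(v)|^p\,dt$, the infimum being over unit vectors $v$ at points $y\in K$. Then $c_0>0$. Splitting the integral $\Gamma(x)$ at the times $\tau_j$ gives
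\begin{equation}\label{occ}
c_0\sum_{j\ge1}\E\,w(\tau_j)\,|T_xF_{\tau_j}|^p\,\one_{F_{\tau_j}(x)\in K}\le\Gamma(x).
\end{equation}
Call $\tau_j$ a shell time if the trajectory is in $\Sigma_j$ just before $r_j$ is applied. Let $\Gamma_l(x)$ be the expectation in the lemma, restricted to those $t$ for which $[0,t]$ contains at most $l$ shell times. A free trajectory and its derivative agree with those of $F_t$ before the first shell time. So $\Gamma_0\le\Gamma$. Condition at the first shell time, and use $w(s+t)\le w(s)w(t)$, then (\ref{shell}) and (\ref{occ}). This gives
\begin{align*}
\Gamma_l(x)&\le\Gamma(x)+\sup_K\Gamma_{l-1}\sum_{j\ge1}\E\,w(\tau_j)\,|T_{F_{\tau_j}(x)}r_j|^p\,|T_xF_{\tau_j}|^p\,\one_{F_{\tau_j}(x)\in\Sigma_j}\\
&\le\Gamma(x)\Big(1+\frac{C_1\delta}{c_0}\sup_K\Gamma_{l-1}\Big).
\end{align*}
If $2C_1\delta\sup_K\Gamma\le c_0$, induction shows that $\Gamma_l\le2\Gamma$ for all $l$. Let $l\to\infty$. \eop

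\noindent{\bf C. Proof of Theorem \ref{tame}:}
Fix such a $\delta$. Let $u$ be a map of pairs $(D^i,S^{i-1})\to(M\setminus{\rm int}\,W,\partial W)$ with $1\le i\le k$. We may assume it smooth. Put $L_0=D^i$, $u_0=u$, and $u_j=\pr|_{L_j}$ for $j\ge1$. For $t\ge\tau_j$ define
\[
Y_j(t)=\Psi_{j,t}(u_j(L_j)),\qquad{\cal E}_j(t)=\int_{L_j}|d(\Psi_{j,t}\circ u_j)|^p\,\one_{\{{\rm free\ at\ }t\}}.
\]

We first bound the sets $Y_j(t)$. Let $\tau_m\le t<\tau_{m+1}$. Put $R_{m+1}=R_K$ and, for $j=m,\dots,0$, let $R_j=R_j(t)$ be the maximum on $L_j$ of
\[
\phi_j=\max\{R_{j+1},\ d(o,\Psi_{j,t}\circ u_j)\}.
\]
A trajectory captured at $\tau_l\le t$ lies in $Y_l(t)$ at time $t$. So $\phi_j=R_{j+1}$ at the points of $L_j$ which are no longer free, and $d\phi_j=0$ at almost all of them. Moreover $\phi_j$ takes the value $R_{j+1}$ somewhere. To see this, take a point of $L_j$ mapped by $u_j$ into $M_1$: a boundary point if $j=0$, and a vertex of a cube containing $o$ if $j\ge1$. Its trajectory stays in $M_2\subset K$ before $\tau_{j+1}$ and is captured at $\tau_{j+1}$. Hence (\ref{morrey}) gives $R_j\le R_{j+1}+C_{L_j}{\cal E}_j(t)^{1/p}$, and
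\[
R_0(t)\le R_K+\sum_{j=0}^{\nu(t)}C_{L_j}\,{\cal E}_j(t)^{1/p}.
\]
From Lemma \ref{energy} and the inequality $y^{1/p}\le(1+s)^{-2}+w(s)y$, with $s=t-\tau_j$,
\[
\E\Big(C_{L_j}\int_{\tau_j}^\infty{\cal E}_j(t)^{1/p}dt\ \Big|\ {\cal G}_j\Big)\le C_{L_j}\Big(1+2\int_{L_j}\Gamma(u_j)\,|du_j|^p\Big).
\]
For $j=0$ the right side is a finite number $C_u$. For $j\ge1$ the complex $L_j$ has a bounded number of faces, each of side $\delta$, and lies within $\eta_0$ of $K$. The right side is then at most a non-random constant $C_2$ independent of $u$. By (\ref{wald}),
\[
\frac1T\,\E\int_0^TR_0(t)\,dt\le R_K+\frac{C_u}T+\frac{C_2(T+1)}{T\,\E\tau}.
\]
Put $R^*=R_K+C_2/\E\tau+1$, which does not depend on $u$. Taking $T$ large, we find a time $t^*$ at which $R_0(t^*)\le R^*$ with positive probability.

It remains to construct a homotopy avoiding $W$. Let $\kappa:M\to[0,1]$ be smooth, equal to $0$ on $M_1$ and to $1$ outside $M_2$. In the composition $\Psi_{0,t}$ replace $F_{\tau_j,t}$ and $r_j$ by
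\[
x\mapsto\pr\big(x+\kappa(x)(F_{\tau_j,t}(x)-x)\big),\qquad x\mapsto\pr\big(x+\kappa(x)\lambda_j(x)(q_j(x)-x)\big),
\]
and let $\hat u_t$ be the result of applying the new composition to $u$. Fill in the jump at each $\tau_j$ by multiplying $\kappa\lambda_j$ by a parameter running from $0$ to $1$. Almost surely this gives a homotopy starting at $u$. Each of its stages fixes $M_1$ pointwise and, by (\ref{small}) and (\ref{noentry}), keeps all other points out of $M_0\supset W$. So it is a homotopy of maps into $(M\setminus{\rm int}\,W,\partial W)$.

Write $Y(t)=\bigcup_{j\le\nu(t)}Y_j(t)$. We claim that $\hat u_t(D^i)\subset M_5\cup Y(t)$ for all $t$, and that $M_5$ can be replaced by $M_4$ at the times $\tau_m$. This is true at $t=0$. Assume it at $\tau_m$, and follow a point $x\in\hat u_{\tau_m}(D^i)$ up to time $\tau_{m+1}$. If $x\notin M_4$, then $x\in Y(\tau_m)$ and the flow keeps it outside $M_3$. So it moves by the unmodified maps and stays in $Y(t)$. If $x\in M_4$, it stays in $M_5$ and arrives at some $x'$ just before $\tau_{m+1}$. If $x'\in M_2$, it is sent into $M_3$. Otherwise $\kappa(x')=\lambda_{m+1}(x')=1$, and it is sent into $\pr(L_{m+1})=Y_{m+1}(\tau_{m+1})$. This proves the claim.

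With positive probability, therefore, $\hat u_{t^*}$ takes its values in the closed ball $W'$ of radius $R^*$ about $o$. \eop

\section{Existence of moment stable h-Brownian systems}

Near a saddle with $j$ equal unstable rates, normalized to $1$, a weakly perturbed trajectory lingers for time $t$ with probability about $e^{-jt}$, while its derivative grows like $e^t$. This suggests that saddles of index $j>p$ do not destroy stability. The proof uses an exponential weight familiar from the Witten Laplacian; compare the Lyapunov functions of Menz and Schlichting \cite{MS}.

\begin{theorem}\label{exist}
For every $p\ge1$, (c) implies (d).
\end{theorem}

\pf {\bf A.} Let $f$ be as in (c), with $\min f=0$, and fix $\theta\in(\frac p{k+1},1)$. Let $\lambda(x)$ be the largest eigenvalue of $-{\rm Hess}\,f(x)$. Composing $f$ with a diffeomorphism supported near the critical points, we can arrange that at each critical point of index $j\ge k+1$ the Hessian has eigenvalues $-1$ ($j$ times) and $\epsilon$ ($n-j$ times). For small $\epsilon>0$ this gives
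\begin{equation}\label{saddle}
\theta\Delta f+p\lambda<0\quad\hbox{at every critical point other than the minimum.}
\end{equation}
Choose $a>0$ so that $\lambda<0$ on $\{f\le3a\}$.

We take $h=-\varphi(f)$, where $\varphi$ is smooth, $\varphi'\ge1$ and
\begin{equation}\label{phi}
0\le\varphi''\le(1-\theta)(\varphi')^2 .
\end{equation}
A statement holds {\it for large $\varphi'$} if there is a locally bounded function $b$ on $[0,\infty)$ such that it holds whenever $\varphi'\ge b$. Any such requirement is compatible with (\ref{phi}): put $1/\varphi'(s)=\int_s^\infty g$, where $0<g\le1-\theta$ is smooth and has sufficiently small tails.

\pt{B.}
We show that the system is strongly complete for large $\varphi'$. Only noncompact $M$ needs an argument. Choose intervals $[a_m,a_m+4\epsilon_m]$ of regular values of $f$, with $a_m\to\infty$. Let $2\gamma_m$ be the minimum of $|\nabla f|^2$ on the shell $\{a_m\le f\le a_m+4\epsilon_m\}$. Let $G_{s,t}$ be the flow of diffeomorphisms of the given Brownian system, with its coefficients cut off outside a compact neighbourhood of $\{f\le a_m+4\epsilon_m\}$. Put $f_{s,t}=f\circ G_{s,t}^{-1}$. By continuity of this flow in $C^1$ there is $\delta_m>0$ such that, with probability at least $1-2^{-m}$,
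\[
|f_{s,t}-f|\le\epsilon_m\hbox{ on }M,\qquad\langle\nabla f_{s,t},\nabla f\rangle\ge\gamma_m\hbox{ on the shell,}
\]
for all $s\in\delta_m\Z\cap[0,m]$ and $t\in[s,s+\delta_m]$. None of this depends on $\varphi$. We require $\varphi'(a_m)\ge\epsilon_m/(\gamma_m\delta_m)$.

Let $x_t$ solve the h-Brownian system. By the composition formula for flows \cite{Ku}, as long as $f(x_t)\le a_m+4\epsilon_m$,
\[
\frac d{dt}f_{s,t}(x_t)=-\varphi'(f(x_t))\,\langle\nabla f_{s,t},\nabla f\rangle(x_t).
\]
On the event above, $f_{s,t}(x_t)$ therefore decreases at rate at least $\epsilon_m/\delta_m$ whenever it exceeds $a_m+\epsilon_m$. So if $f(x_s)\le a_m+2\epsilon_m$, then $f(x_t)\le a_m+3\epsilon_m$ on $[s,s+\delta_m]$ and $f(x_{s+\delta_m})\le a_m+2\epsilon_m$. Apply this to a countable dense set of initial points in $K_m=\{f\le a_m\}$. It shows that $F_t(K_m)$ stays bounded for $t<m\wedge\xi^{K_m}$. Hence $\xi^{K_m}\ge m$ with probability at least $1-2^{-m}$, and strong completeness follows.

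\pt{C.}
Let $\LL$ be the generator of the derivative process $v_t=TF_t(v_0)$, $v_0\ne0$, and write $\beta=\varphi'(f)$. Since $\varphi''\ge0$ we have ${\rm Hess}\,h\le\beta\lambda$. It\^o's formula for $|v_t|^p$, as in \cite[Section 2]{Li1}, gives for smooth $U>0$
\[
\LL(U|v|^p)\le\big(\A U+(p\beta\lambda+c)U+c|\nabla U|\big)|v|^p .
\]
Here $\A=\half\Delta+\nabla h$, and $c\ge0$ is a continuous function determined by $p$ and the Brownian system, independent of $\varphi$. Take $U=1+e^\psi$, where $\psi=2\theta(\varphi(f)-\varphi(2a))$. By (\ref{phi}),
\[
e^{-\psi}\A e^\psi=\theta\beta\Delta f+\big(\theta\varphi''(f)-2\theta(1-\theta)\beta^2\big)|\nabla f|^2\le\theta\beta\Delta f-\theta(1-\theta)\beta^2|\nabla f|^2 .
\]
Consequently $(\LL+1)(U|v|^p)\le(J_0+e^\psi J_1)|v|^p$, where
\begin{align*}
J_0&=p\beta\lambda+c+1,\\
J_1&=\beta\big\{\theta\Delta f+p\lambda+2c|\nabla f|-\theta(1-\theta)\beta|\nabla f|^2\big\}+c+1 .
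\end{align*}
We check that $J_0+e^\psi J_1\le0$ for large $\varphi'$.

Consider a slab $\{a+l\le f\le a+l+1\}$, $l=0,1,\dots$. By (\ref{saddle}) the expression in braces is negative near the critical points in the slab, uniformly in $\beta$. On the rest of the slab it tends uniformly to $-\infty$ as $\beta\to\infty$. So for large $\varphi'$ we have $J_1\le-e_l\beta$ and $J_0\le C_l\beta$ on the slab, with positive constants $e_l,C_l$ independent of $\varphi$. On $\{f\ge3a\}$ we have $\psi\ge2\theta a\,\varphi'(f-a)$, so there $e^\psi\ge C_l/e_l$ for large $\varphi'$. This settles $\{f\ge3a\}$.

On $\{f\le3a\}$ we have $J_0\le-e\beta$ for large $\varphi'$, with a constant $e>0$. This settles $\{a\le f\le3a\}$. Finally, on $\{f\le a\}$ we have $J_1\le C\beta$ and $\psi\le-2\theta a\,\varphi'(0)$, so the inequality holds there too for large $\varphi'$.

Thus $e^tU(x_t)|v_t|^p$ is a nonnegative local supermartingale. As $U\ge1$, we obtain $\E|v_t|^p\le e^{-t}U(x_0)|v_0|^p$. Summing over an orthonormal basis completes the proof. \eop

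\section{Removing the critical points of low index}

\noindent{\bf A.}
Let $W$ be a domain contained in the interior of $W'$, where $W'$ is a domain or $M$ itself. Write $[W,W']=W'\setminus{\rm int}\,W$. In this section we call $[W,W']$ {\it $i$-connected} if the pair $([W,W'],\partial W)$ is $i$-connected. Attaching handles always includes adding a collar. We use the following theorem of Wall \cite[Theorem 3]{Wa}, applied to each component:

\medskip
{\it If $[W,W']$ is compact and $i$-connected, with $i\le n-4$, then $W'$ is obtained from $W$ by attaching handles of index greater than $i$.}

\begin{lemma}\label{exc}
Let $W'$ be obtained from $W$ by attaching handles of index at most $n-3$ in the interior of $W''$. If the pair $([W,W''],[W,W'])$ is $i$-connected, so is $[W',W'']$. This applies in particular if $[W,W'']$ is $i$-connected and the handles have index at least $i$.
\end{lemma}

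\pf The dual handles have index at least 3. So the given pair arises from $([W',W''],\partial W')$ by attaching cells of dimension at least 3 to the subspace. This changes neither $\pi_0$ nor $\pi_1$ of either space, and by excision it preserves relative homology with local coefficients. The first statement follows from the relative Hurewicz theorem. For the second, given a disc of dimension at most $i$ with boundary in $[W,W']$, deform first its boundary and then the disc into $\partial W$. \eop

\begin{proposition}\label{handles}
If $1\le k\le n-4$, then (b) implies (c).
\end{proposition}

\pf Let $W_0$ be a ball. Then $[W_0,M]$ is $k$-connected, so for closed $M$ the result is Wall's theorem. Let $M$ be noncompact. We prove by induction, for $0\le j\le k$, that there is an exhaustion by domains $W_0\subset W_1\subset\cdots$ with every $[W_m,W_{m+1}]$ $j$-connected. For $j=k$, Wall's theorem then gives Morse functions on these pieces which fit together to give (c).

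For $j=0$ take connected domains. Let $1\le j\le k$, and let $\{W_m\}$ be an exhaustion with $(j-1)$-connected pieces. Call a domain $V$ {\it good} if $[V,M]$ is $j$-connected and $[V,W_m]$ is $(j-1)$-connected for all large $m$. The ball $W_0$ is good. It is enough to show that each good $W$ lies in arbitrarily large good domains $W'$ with $[W,W']$ $j$-connected.

\medskip
{\it Step 1: there are arbitrarily large good $V$ with $[W,V]$ $(j-1)$-connected.} Take $l$ large, and take $m>l$ so that $W_m$ contains the compact set given by tameness for $W_l$. Decompose $[W_l,W_m]$ into handles of index at least $j$, in increasing order of index. Let $V$ be the union of $W_l$ and the $j$-handles. Consider a disc of dimension at most $j$ in $[W_l,M]$ with boundary in $[W_l,V]$. Its boundary can be deformed into $\partial W_l$. The disc can then be deformed into $[W_l,W_m]$ by tameness, and into $[W_l,V]$ by cellular approximation. By Lemma \ref{exc}, $[V,M]$ is $j$-connected. The other requirements hold because all the handles involved have index at least $j$.

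\medskip
{\it Step 2: if $V$ is good, any finitely many maps $(D^{j+1},S^j)\to([V,M],\partial V)$ are homotopic to the cores of disjoint handles attached to $V$.} For $j=1$ this is general position, since $n\ge5$. For $j\ge2$ we use the handle sliding argument of \cite{Si}. Work in one component $Y$ of $[V,M]$. Its boundary is connected, and $\pi_1(\partial Y)=\pi_1(Y)=:G$. For large $m$ the manifold $Y_0=Y\cap W_m$ contains the images of the maps and is built on $\partial Y$ from handles of index at least $j$, in increasing order. The map $\pi_1(\partial Y)\to\pi_1(Y_0)$ is onto, and it is injective because its composite into $\pi_1(Y)$ is. In the same way, the union of a collar and the $j$-handles has fundamental group $G$, and hence so does its upper boundary $H$.

Each of our maps determines a homology class, represented by a $(j+1)$-cycle in the handle chain complex of $(Y_0,\partial Y)$ over $\Z G$. For each one introduce a cancelling pair of handles of indices $j+1$ and $j+2$. Slide the new $(j+1)$-handle over the old ones until it represents the given cycle plus a boundary. Its attaching sphere in $H$ then has zero intersection number in $\Z G$ with the belt sphere of every $j$-handle.

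The Whitney trick removes these intersections. Indeed $\dim H\ge5$, the attaching spheres have codimension at least 3, and the belt spheres have codimension $j$. When $j=2$ the complement of the belt spheres still has fundamental group $G$, since it is diffeomorphic to the complement of finitely many circles in $\partial Y$. So the new $(j+1)$-handles can be attached directly to $V$. Their cores lie in the required homotopy classes, by the relative Hurewicz theorem in the universal cover of $Y$.

\medskip
{\it Step 3.} Take $V$ from Step 1 and decompose $[W,V]$ into handles of index at least $j$, in increasing order. Since $W$ is good, the core of each $j$-handle can be deformed in $[W,M]$ into $\partial W$, keeping its boundary fixed. Up to homotopy $[V,M]$ is obtained from $\partial V$ by attaching cells of dimension at least $j+1$. So these finitely many deformations can be carried out in the union of $[W,V]$ and finitely many $(j+1)$-cells. Realize these cells as handles by Step 2, and let $W'$ be the union of $V$ with these handles. Then $[W,W']$ has only handles of index at least $j$, and the cores of its $j$-handles can be deformed within it into $\partial W$. So it is $j$-connected. Since $j+1\le n-3$, Lemma \ref{exc} shows that $W'$ is good. \eop

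\noindent{\bf B. Proof of Theorem \ref{main}:}
Theorem \ref{exist} gives $(c)\Rightarrow(d)$, and $(d)\Rightarrow(a)$ is clear. Theorems \ref{conn} and \ref{tame} give $(a)\Rightarrow(b)$. In view of Proposition \ref{handles}, it remains to prove $(b)\Rightarrow(c)$ for $k=1$ and $n\le3$. A simply connected surface is a plane or a sphere. A closed simply connected 3-manifold is a sphere, by Perelman's theorem \cite{MT}.

Let $M$ be a noncompact 3-manifold satisfying (b), and let $W$ be a connected domain. Each component $Y$ of $[W,M]$ has finitely generated fundamental group. By the relative core theorem \cite{Mc}, $Y$ contains a compact connected submanifold which contains $\partial Y$ and whose inclusion is an isomorphism on $\pi_1$. By van Kampen's theorem the union of $W$ and these cores is simply connected. So it is a punctured sphere, that is, $S^3$ with finitely many disjoint balls removed. Hence $M$ has an exhaustion $\{W_m\}$ by punctured spheres, starting with a ball. By Alexander's theorem each component of $[W_m,W_{m+1}]$ is a punctured sphere meeting $W_m$ in one 2-sphere. It is built on that 2-sphere from handles of index 2 and 3, and (c) follows. \eop

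In particular (a) with $p=1$ and $n\neq4$ forces $M$ to have an exhaustion by compact simply connected submanifolds. The Whitehead manifold has none, since it is not simply connected at infinity. Funar and Gadgil \cite{FG} construct uncountably many contractible manifolds without one in each higher dimension. These are the examples mentioned in the introduction.

\begin{corollary}\label{closed}
Let $M$ be closed, $n\ne4$, and let $p\ge1$ be any real number. Then $M$ carries a strongly $p^{th}$-moment stable SDE if and only if it is $k$-connected, and in that case (d) holds.
\end{corollary}

\pf Necessity is \cite[Corollary 2B1]{ER}. For sufficiency it is enough, by Theorem \ref{exist}, to verify (c). If $k\le n-4$ use Proposition \ref{handles}. Otherwise Poincar\'e duality shows that $M$ is a homotopy sphere and $k<n$. A homotopy sphere of dimension $n\ne4$ has a Morse function with two critical points; see \cite[Section 9]{Mi2} for $n\ge5$ and \cite{MT} for $n=3$. \eop

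\section{Sharpness of the hypotheses}

\noindent{\bf A.}
Strong $k$-completeness cannot be weakened to strong $(k-1)$-completeness, or for $k=1$ to nonexplosion. We add a drift to Examples 2 and 3 of \cite{Li2}. Give $\R^{k+1}\setminus\{0\}$ the complete metric $(1+|x|^{-2})|dx|^2$, and consider $dx_t=dB_t-x_tdt$. Here $F_t(x)=e^{-t}(x+\int_0^te^sdB_s)$. This is strongly $(k-1)$-complete, because Brownian motion does not hit a smooth simplex of codimension two. For $p<k+1$ the moments $\E|F_t(x)|^{-p}$ are bounded uniformly in $t$ and locally uniformly in $x$. So $\sup_{x\in K}\E|T_xF_t|^p\le C_Ke^{-pt}$, although $\pi_k\ne0$.

Nor can $(S_1)$ be replaced by decay at rate $1/t$. On $\R\times S^1$ with the metric $dr^2+e^{-2r}d\vartheta^2$, the flow of $\dot r=(1+e^r)^{-1}$ has $|TF_t|=O(1/t)$ locally uniformly.

\pt{B.}
At an integer exponent $k\ge2$, a nontrivial $k$-sphere can escape into a cusp while it stays attached to the rest of the manifold by a tube of small energy.

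\begin{proposition}\label{critical}
For each integer $k\ge2$ there is a complete metric on $\R\times S^k$ and a strongly complete SDE which is strongly $k^{th}$-moment stable.
\end{proposition}

\pf Write points as $(r,y)$ with $y\in\R^k\cup\{\infty\}$. Put $\alpha=k-\frac32$ and $S(r)=\Lambda(1+e^{2r})^{1/\alpha}$, with $\Lambda\ge1$. Then $S\ge\Lambda$, $|S'|\le4S$ and $e^{-r}S^\alpha=2\Lambda^\alpha\cosh r$. With $\chi$ as in Section 3, let
\[
a(r,y)=-\tanh r+\chi(|y|/R-1)(1+\tanh r).
\]
Thus $|a|\le1$, $a=1$ for $|y|\le R$, and $a=-\tanh r$ for $|y|\ge2R$. We shall choose $R$ and then $\Lambda$ large. Consider
\[
dr_t=a(r_t,y_t)\,dt,\qquad dy_t=S(r_t)\,y_t\,dt+\sqrt{S(r_t)}\,dB_t .
\]
The vector fields extend smoothly to $y=\infty$. The SDE is strongly complete, since $|r_t-r_0|\le t$. Write tangent vectors as $v=(\rho,\zeta)$, and put $L=\half\Delta_y+y\cdot\nabla_y$. The derivative process has generator
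\[
\LL=S(L+\zeta\cdot\nabla_\zeta)+a\partial_r+(a_r\rho+a_y\cdot\zeta)\partial_\rho+S'\rho\,(y+\half\nabla_y)\cdot\nabla_\zeta+\frac{(S'\rho)^2}{8S}\Delta_\zeta .
\]
Let $G=e^{-|y|^2}$ and $\phi=(4+|y|^2)^{-1}$. Direct calculation gives
\[
(L+k)G=0,\qquad(y+\half\nabla_y)G=0,\qquad L\phi\le-\half\phi,
\]
and $(L+k)\phi^k=(-k+o(1))\phi^k$ as $y\to\infty$. So there is $\epsilon>0$ with $\epsilon(L+k)\phi^k\le-\epsilon\phi^k+G$. Fix $R$ so large that $2G\le\half\epsilon\phi^k$ for $|y|\ge R$. Then $(1-a)G\le\half\epsilon\phi^k$ everywhere. Define
\[
V=e^{-r}\Big\{\big(G+\epsilon\phi^k/S\big)|\zeta|^k+S^\alpha(1+\phi)|\rho|^k\Big\}.
\]
The quantity $a\tanh r+ka_r$ is at most $1$ everywhere, and at most $-1$ for $|y|\ge2R$. Hence for large $\Lambda$
\[
SL\phi+(1+\phi)(a\tanh r+ka_r)\le-1-\tfrac14S\phi .
\]
Put $P=\phi|\zeta|$ and $Q=S^{1-1/(2k)}\phi^{1/k}|\rho|$, so that $Q^k=S^{\alpha+1}\phi|\rho|^k$. Using $G\le C\phi^k$ we obtain
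\begin{align*}
e^r\LL V\le{}&-\tfrac\epsilon2P^k-\tfrac14Q^k-S^\alpha|\rho|^k\\
&+C\Big(S^{-1}P^k+\phi^{1/2}|\rho|P^{k-1}+S\phi^2\rho^2P^{k-2}+S^\alpha|\zeta||\rho|^{k-1}\one_{|y|\le2R}\Big),
\end{align*}
with $C$ independent of $\Lambda$. Since $k\ge2$, the last three terms in the bracket are bounded by constant multiples of
\[
S^{-1+1/(2k)}QP^{k-1},\qquad S^{-1+1/k}Q^2P^{k-2},\qquad S^{-1/(2k)}PQ^{k-1}.
\]
So the second line is at most $C'\Lambda^{-1/(2k)}(P^k+Q^k)$. As $e^rV\le C(P^k+S^\alpha|\rho|^k)$, for large $\Lambda$ we have $\LL V\le-cV$ with $c>0$. Hence $\E V(v_t)\le e^{-ct}V(v_0)$.

Now $\phi^2|dy|^2$ is a round metric on $S^k$, so $|v|^2=\rho^2+(e^rS)^{-2/k}\phi^2|\zeta|^2$ is a complete metric on $\R\times S^k$. We have $|v|^k\le CV$ everywhere, and $V/|v|^k$ is bounded when $r$ is bounded. This gives the required estimate for initial points with $y\ne\infty$, uniformly in $y$. Fatou's lemma extends it to $y=\infty$. \eop

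Since $n=k+1$ here, the example also shows that the range $p>n-1$ in Corollary \ref{Rn} is optimal for $n\ge3$.

\end{document}
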